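\documentclass[final,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\allowdisplaybreaks
\journal{preprint}

\begin{document}

\begin{frontmatter}
\title{A short proof of the continuous dependence estimate for conservation laws with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Koley and Majee estimated how the entropy solution of a scalar conservation law with multiplicative L\'evy noise depends on the initial datum, the flux and the noise coefficient. We derive their estimate directly from the definition of an entropy solution. Two solutions are compared at equal times by one application of the product formula for finite dimensional semimartingales. The resulting inequality yields first the $BV$ bound and then the estimate. The proof needs no viscous approximation, Young measure, kinetic measure or doubling of time, and it quotes no well-posedness result.
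\end{abstract}
\end{frontmatter}

\section{Introduction}

The flux and the noise in a stochastic balance law are seldom known exactly, so one wants to know how errors in them affect the solution. We consider this question for the Cauchy problem
\begin{equation}\label{eq:u}
\begin{cases}
du+\operatorname{div}_xF(u)\,dt=\int_{|z|>0}\eta(u;z)\,\tilde N(dz,dt)&\text{in }\Pi_T=(0,T)\times\R^d,\\
u(0,\cdot)=u_0&\text{in }\R^d.
\end{cases}
\end{equation}
The filtered probability space $(\Omega,P,\mathcal F,\{\mathcal F_t\})$ satisfies the usual conditions, $N$ is an $\{\mathcal F_t\}$-Poisson random measure with compensator $\nu(dz)\,dt$, and $\tilde N=N-\nu(dz)\,dt$. For $\eta=0$, solutions are compared by Kru\v{z}kov's doubling of variables \cite{Kr}. With noise, doubling the time variable produces anticipating integrands, and much of the literature is devoted to getting around them.

\subsection{Stochastic balance laws driven by Brownian noise}

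Feng and Nualart \cite{FN} imposed an additional, ``strong'' entropy condition. In that framework Chen, Ding and Karlsen \cite{CDK} obtained $BV$ bounds and continuous dependence on the nonlinearities. Bauzet, Vallet and Wittbold \cite{BVW} instead compared an entropy solution with a viscous one, and Karlsen and Storr{\o}sten \cite{KS} recast this comparison using Malliavin calculus. Debussche and Vovelle \cite{DV} kept a single time variable by applying It\^o's product formula to two kinetic functions. Chen and Pang \cite{CP} developed a continuous dependence theory in the kinetic setting.

\subsection{Stochastic balance laws driven by L\'evy noise}

The entropy theory with jumps is due to Biswas, Karlsen and Majee \cite{BKaM}, and the continuous dependence estimate to Biswas, Koley and Majee \cite{BKoM}. To recall the notion of solution, we write
\[
\T_S(a,j)=S(a+j)-S(a)-jS'(a),\qquad \zeta^S(a)=\int_0^aS'(k)F'(k)\,dk .
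\]
Let $\mathcal E$ be the space of all $S\in C^2(\R)$ such that $S''$ grows at most polynomially.

\begin{defi}[stochastic entropy solution]\label{def:sol}
A predictable $L^2(\R^d)$-valued process $u$ with $u(0)=u_0$ is an entropy solution of \eqref{eq:u} if the following two conditions hold.
\begin{enumerate}[label=(\arabic*)]
\item $\sup_{t\le T}E\|u(t)\|_p^p<\infty$ for every integer $p\ge2$.
\item For every convex $0\le S\in\mathcal E$ and every $0\le\psi\in C_c^{1,2}([0,T)\times\R^d)$, almost surely,
\begin{align}
&\int_{\R^d}S(u_0)\psi(0,x)\,dx
+\int_{\Pi_T}\Big\{S(u)\partial_t\psi+\zeta^S(u)\cdot\nabla\psi
+\psi\int_{|z|>0}\T_S\big(u,\eta(u;z)\big)\,\nu(dz)\Big\}\,dx\,dt\notag\\
&\qquad+\int_0^T\!\int_{|z|>0}\int_{\R^d}\big(S(u+\eta(u;z))-S(u)\big)\psi\,dx\,\tilde N(dz,dt)\ge0.\label{eq:entropy}
\end{align}
\end{enumerate}
\end{defi}

In \cite{BKoM} the inequality is required for more entropies and test functions, so every solution in the sense of that paper is covered.

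The proof in \cite{BKoM} regularizes one of the two equations and differentiates it to get a $BV$ bound. It then doubles time, space and the Kru\v{z}kov constant, computes the limits in six lemmas whose proofs are referred to \cite{BKaM}, and removes the viscosity by the Young measure and uniqueness theory of \cite{BKaM}. The later work on degenerate parabolic and fractional equations with jumps \cite{KMV,BKV} also passes through viscous problems.

\subsection{Scope and outline of this paper}

We show that these steps can all be omitted. If $\gamma''$ is a nonnegative trigonometric polynomial, then $\gamma(a-b)=f(a)\cdot g(b)$ with $f,g$ valued in some $\R^\ell$. Hence
\[
\iint\gamma\big(u(t,x)-v(t,y)\big)\rho(x)\rho(y)\,dx\,dy
=\int f(u(t,x))\rho(x)\,dx\cdot\int g(v(t,y))\rho(y)\,dy .
\]
The entropy inequalities make both factors semimartingales. Their bracket is the interaction of the two noises, and convexity of $\gamma$ gives the dissipation terms in the product formula the right sign.

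Applying the product formula to spatial averages, with one-sided limits in time, is the idea of Debussche and Vovelle \cite{DV}, whose argument is the closest to ours. It uses a kinetic measure and the continuity of Brownian martingales. We replace the former by the finite factorization above and the latter by an observation on convex cones. To our knowledge these two devices are new in this context. The pointwise bounds \eqref{eq:noise} and \eqref{eq:dQ} and the final optimization are adapted from \cite{CDK,BKaM,BKoM}, and we prove them here. Deducing a $BV$ bound from $L^1$ contraction and translation invariance is classical; see \cite{KMV} for viscous equations with jumps.

Section~\ref{sec:prelim} contains the assumptions and the theorem. The comparison inequality is proved in Section~\ref{sec:kato}, the moment and $BV$ bounds in Section~\ref{sec:apriori}, and the theorem in Section~\ref{sec:main}.

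\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_p$ for the $L^p$ norm and put $m(z)=|z|\wedge1$. Unmarked integrals extend over $\R^d$ or over $\{|z|>0\}$. Limits in parameters are taken along sequences, so that exceptional sets of times can be merged. The assumptions are those of \cite{BKoM}.

\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} $u_0$ is $\mathcal F_0$-measurable, and $E\big[\|u_0\|_p^p+\|u_0\|_2^p+|u_0|_{BV}\big]<\infty$ for all integers $p\ge1$.
\item\label{A2} $F\in C^2(\R;\R^d)$, and $F,F',F''$ grow at most polynomially.
\item\label{A3} $\eta$ is measurable and, for some $\lambda^*\in(0,1)$ and $C>0$,
\[
|\eta(a;z)-\eta(b;z)|\le\lambda^*|a-b|\,m(z),\qquad|\eta(a;z)|\le C(1+|a|)\,m(z).
\]
\item\label{A4} $c_\nu:=\int m(z)^2\,\nu(dz)<\infty$.
\end{enumerate}

A \emph{$\Lambda$-weight} is a function $0\le\phi\in L^1(\R^d)\cap W^{1,\infty}(\R^d)$ with $|\nabla\phi|\le\Lambda\phi$ a.e. Similar weights are used in \cite{KS}.

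\begin{maintheorem*}[continuous dependence estimate]
Suppose that $(u_0,F,\eta)$ and $(v_0,G,\sigma)$ satisfy \ref{A1}--\ref{A4} and that $F'',\,F'-G'\in L^\infty$. Let $u$ and $v$ be any entropy solutions of \eqref{eq:u} for these two sets of data, and put
\[
\D=\D(\eta,\sigma)=\sup_{a\in\R}\int\frac{(\eta(a;z)-\sigma(a;z))^2}{1+a^2}\,\nu(dz).
\]
The following estimates hold for a.e.\ $t\in(0,T)$, with constants independent of $|u_0|_{BV}$ and $|v_0|_{BV}$.
\begin{enumerate}[label=(\alph*)]
\item If $F'\in L^\infty$ and $\phi$ is a $\Lambda$-weight, then
\begin{align}
E\int|u(t)-v(t)|\,\phi\,dx\le C_T\Big[&E\int|u_0-v_0|\,\phi\,dx+t\,E|v_0|_{BV}\,\|F'-G'\|_\infty\|\phi\|_\infty\notag\\
&+\big(1+E|v_0|_{BV}\big)\sqrt{t\D}\,\|\phi\|_\infty+\sqrt{t\D}\,\|\phi\|_1\Big].\label{eq:mainA}
\end{align}
\item Whether or not $F'$ is bounded, for every $R>0$,
\begin{align}
E\int_{|x|\le R}|u(t)-v(t)|\,dx\le C_T^R\Big[&E\|u_0-v_0\|_1+t\,E|v_0|_{BV}\,\|F'-G'\|_\infty\notag\\
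&+\big(1+E|v_0|_{BV}\big)\sqrt{t\D}\Big].\label{eq:mainB}
\end{align}
\end{enumerate}
\end{maintheorem*}

\begin{rem}[the original formulation]
In \cite{BKoM}, \eqref{eq:mainA} is stated for $0\le\phi\in C_c^2(\R^d)$ with $|\nabla\phi|,|\Delta\phi|\le C\phi$. By Gronwall's lemma along lines, only $\phi=0$ qualifies, and then \eqref{eq:mainA} is trivial for any flux. Our class contains the exponential weight to which the estimate is applied there. The condition $F'\in L^\infty$ is not listed in \cite{BKoM}, but the proof given there needs it for both estimates, since its constant contains $e^{Ct\|F'\|_\infty}$. For nonzero weights it cannot be dropped from (a); see Remark~\ref{rem:example}.
\end{rem}

\begin{rem}[the constants]\label{rem:const}
If $F'$ is bounded, the constants depend only on $d$, $T$, $\lambda^*$, $c_\nu$, $\|F'\|_\infty$, $\|F''\|_\infty$, $E[\|u_0\|_2^2+\|v_0\|_2^2]$, and on $\Lambda$ or $R$. If $F'$ is unbounded, we obtain $C_T^R=C_\eps(1+\D^{-\eps})$ for any $\eps>0$, the second factor being absent when $\D=0$. Here $C_\eps$ depends on $\eps$ and the same quantities, with $|F'(0)|$ in place of $\|F'\|_\infty$ and with one higher $L^p$ moment of the initial data. The statement in \cite{BKoM} permits this dependence on the noise coefficients. We do not know whether it can be removed for unbounded $F'$.
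\end{rem}

Besides the inequalities of Doob and Burkholder--Davis--Gundy, we use the following facts of stochastic calculus \cite[Sections I.4 and II.1]{JS}.
\begin{enumerate}[label=(S.\arabic*)]
\item\label{S1} For c\`adl\`ag semimartingales, $d(XY)=X_-\,dY+Y_-\,dX+d[X,Y]$. If $A$ has finite variation, then $d[A,Y]=\Delta Y\,dA$.
\item\label{S2} If $J$ is predictable and belongs to $L^2(P\otimes ds\otimes\nu)$, then $\int_0^t\!\int J\,d\tilde N$ is a square integrable martingale. It jumps by $J(s,z)$ at each atom $(z,s)$ of $N$, and nowhere else. The bracket of two such integrals has mean $E\int_0^t\!\int J\hat J\,d\nu\,ds$.
\item\label{S3} A predictable set that is null for $P\otimes ds\otimes\nu$ almost surely contains no atom of $N$.
\end{enumerate}

It remains to fix an approximation of the absolute value. For $\xi>0$, define the even function $\beta=\beta_\xi$ by
\[
\beta(0)=\beta'(0)=0,\qquad\beta''(r)=\xi^{-1}e^{-\pi r^2/(4\xi^2)} .
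\]
Then $\int_0^\infty\beta''(r)\,dr=1$ and $\int_0^\infty r\beta''(r)\,dr=2\xi/\pi$, and we have
\begin{equation}\label{eq:beta}
|\beta'|\le1,\qquad|r|-\xi\le\beta(r)\le|r|,\qquad0\le\beta''\le1/\xi,\qquad r^2\beta''(r)\le\xi .
\end{equation}
We also set
\[
F^\beta(a,b)=\int_b^a\beta'(k-b)F'(k)\,dk,\qquad
I^\beta(a,b)=\int\T_\beta\big(a-b,\eta(a;z)-\sigma(b;z)\big)\,\nu(dz),
\]
and define $G^\beta$ in the same way as $F^\beta$.

\section{Comparison of two entropy solutions}\label{sec:kato}

In this section and the next we assume only \ref{A1}--\ref{A4} and that $F'$ and $G'$ grow at most linearly. This growth follows from the hypotheses of the Main Theorem.

Fix $0\le\rho\in C_c^\infty(\R^d)$. For $S\in\mathcal E$, with $u=u(t,x)$, put
\begin{align*}
X^S(t)&=\int S(u)\rho\,dx,\qquad\qquad J^S(t,z)=\int\big(S(u+\eta(u;z))-S(u)\big)\rho\,dx,\\
H^S(t)&=\int\zeta^S(u)\cdot\nabla\rho\,dx+\iint\T_S\big(u,\eta(u;z)\big)\rho\,\nu(dz)\,dx,\\
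U^S(t)&=X^S(0)+\int_0^tH^S\,ds+\int_0^t\!\int J^S\,\tilde N(dz,ds).
\end{align*}
For some $p$, each of $|X^S|$, $|H^S|$ and $|J^S|/m$ is at most $C\int_{\operatorname{supp}\rho}(1+|u|^p)\,dx$, which is bounded in $L^2(\Omega)$ uniformly in $t$. In particular $\sup_{t\le T}|U^S(t)|\in L^2(\Omega)$.

\begin{lem}\label{lem:semi}
There is an adapted c\`adl\`ag process $A^S$ on $[0,T)$ such that
\[
X^S=U^S-A^S\qquad P\otimes dt\text{-a.e.}
\]
It depends linearly on $S$. With the convention $A^S(0-)=0$, its variation on $[0,t]$ belongs to $L^2(\Omega)$ for $t<T$, and it is nondecreasing if $S$ is convex.
\end{lem}

\begin{proof}
Every $S\in\mathcal E$ is a difference of two convex elements of $\mathcal E$, and a right-continuous version of $U^S-X^S$ is unique. So we may assume that $S$ is convex.

If $S\ge0$, take $\psi=\theta(t)\rho(x)$ in \eqref{eq:entropy}, where $0\le\theta\in C_c^1([0,T))$. Integrating $\int\theta\,dU^S$ by parts gives
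\begin{equation}\label{eq:mono}
\int_0^T(U^S-X^S)\,\theta'\,dt\le0\qquad\text{a.s.}
\end{equation}
The left side is linear in $S$ and vanishes for constant $S$. For any convex $S$, the function $S(k)+\eps k^2$ is bounded below, so letting $\eps\to0$ removes the restriction $S\ge0$.

By separability, \eqref{eq:mono} holds almost surely for all $\theta$ at once. Thus $U^S-X^S$, extended by zero to $t<0$, has a nonnegative distributional derivative on $(-\infty,T)$. It therefore agrees a.e.\ with the nondecreasing right-continuous function
\[
A^S(t)=\lim_{h\downarrow0}\frac1h\int_t^{t+h}(U^S-X^S)\,ds .
\]
This process is adapted by the usual conditions. Finally, $0\le A^S(t)\le\frac1{T-t}\int_t^T(U^S-X^S)\,ds$, and the right side is in $L^2(\Omega)$.
\end{proof}

\begin{thm}[Kato inequality]\label{thm:kato}
Let $\varphi(x,y)=\rho(x)\rho(y)$ and $\beta=\beta_\xi$. For a.e.\ $t\in(0,T)$,
\begin{align}
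&E\iint\beta\big(u(t,x)-v(t,y)\big)\varphi\,dx\,dy\le E\iint\beta\big(u_0(x)-v_0(y)\big)\varphi\,dx\,dy\notag\\
&\qquad+E\int_0^t\!\iint\Big\{F^\beta(u,v)\cdot\nabla_x\varphi+G^\beta(v,u)\cdot\nabla_y\varphi+I^\beta(u,v)\,\varphi\Big\}\,dx\,dy\,ds,\label{eq:kato}
\end{align}
where $u=u(s,x)$ and $v=v(s,y)$ in the last integral.
\end{thm}

\begin{proof}
\emph{Step 1: factorization.} Define even functions $\gamma_n$ by
\[
\gamma_n(0)=\gamma_n'(0)=0,\qquad\gamma_n''(r)=\frac1\xi\cos^{2n}\Big(\frac{r}{2\xi}\sqrt{\frac\pi n}\,\Big).
\]
Then $0\le\gamma_n''\le1/\xi$ and $\gamma_n''\to\beta''$ pointwise. The integrands of \eqref{eq:kato} formed with $\gamma_n$ therefore converge to those formed with $\beta$. They are supported in $\operatorname{supp}\varphi$ and dominated by $C(1+|u|^3+|v|^3)$. So it suffices to prove \eqref{eq:kato} with $\gamma=\gamma_n$ in place of $\beta$.

The function $\gamma$ is a finite linear combination of $1$, $r^2$ and functions $\cos(cr)$. Expanding $(a-b)^2$ and $\cos(ca-cb)$, we get
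\[
\gamma(a-b)=f(a)\cdot g(b),
\]
where $f,g:\R\to\R^\ell$ have components in $\mathcal E$.

\emph{Step 2: the product formula.} Apply Lemma~\ref{lem:semi} to $u$ and the components of $f$, and call the resulting $\R^\ell$-valued processes $X,J,H,U,A$. Let $Y,\hat J,\hat H,V,B$ be their analogues for $v$ and $g$. The c\`adl\`ag semimartingales $\bar X=U-A$ and $\bar Y=V-B$, and also their left limits, agree $P\otimes dt$-a.e.\ with $X$ and $Y$. We set $\bar X(0-)=X(0)$, $\bar Y(0-)=Y(0)$ and $\Delta U(0)=0$.

Since $[\bar X,\bar Y]=[U,V]-[U,B]-[A,\bar Y]$, with brackets summed over components, \ref{S1} gives
\begin{align}
\bar X(t)\cdot\bar Y(t)={}&X(0)\cdot Y(0)+\int_0^t\bar Y_-\cdot dU+\int_0^t\bar X_-\cdot dV+[U,V]_t\notag\\
&-\int_{[0,t]}\bar Y\cdot dA-\int_{[0,t]}(\bar X_-+\Delta U)\cdot dB.\label{eq:product}
\end{align}

\emph{Step 3: the last two integrals are nonnegative.} Consider the closed convex cones
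\[
\mathcal C_f=\{\alpha\in\R^\ell:\alpha\cdot f\text{ is convex}\},\qquad
\mathcal C_g=\{\alpha\in\R^\ell:\alpha\cdot g\text{ is convex}\}.
\]
By Lemma~\ref{lem:semi}, almost surely $\alpha\cdot A$ is nondecreasing for all $\alpha$ in a countable dense subset of $\mathcal C_f$. Hence, outside one $|dA|$-null set of times, $\alpha\cdot dA/|dA|\ge0$ for all $\alpha\in\mathcal C_f$. The same holds for $B$ and $\mathcal C_g$. It is thus enough to show that almost surely, at \emph{every} time,
\[
\bar Y\in\mathcal C_f\qquad\text{and}\qquad\bar X_-+\Delta U\in\mathcal C_g .
\]

Because $\gamma(a-b)$ is convex in each variable, $g$ takes values in $\mathcal C_f$ and $f$ takes values in $\mathcal C_g$. Integrating against $\rho\ge0$, we find $Y\in\mathcal C_f$ and $X\in\mathcal C_g$. Taking one-sided limits gives $\bar Y\in\mathcal C_f$ and $\bar X_-\in\mathcal C_g$ at every time. Only the jump times of $U$ remain. We have, $P\otimes ds\otimes\nu$-a.e.,
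\[
\bar X(s-)+J(s,z)=\int f\big(u(s,x)+\eta(u(s,x);z)\big)\rho(x)\,dx\in\mathcal C_g .
\]
The left side is predictable, so by \ref{S3} it lies in $\mathcal C_g$ at every atom $(z,s)$ of $N$. By \ref{S2} it equals $\bar X(s-)+\Delta U(s)$ there, and $U$ has no other jumps.

\emph{Step 4: expectation.} The suprema of $|\bar X|$ and $|\bar Y|$ over $[0,t]$ are in $L^2(\Omega)$. By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities, the $\tilde N$-integrals in \eqref{eq:product} are then martingales. Therefore, for a.e.\ $t$,
\begin{equation}\label{eq:mean}
E\big[X(t)\cdot Y(t)\big]\le E\big[X(0)\cdot Y(0)\big]+E\int_0^t\Big\{Y\cdot H+X\cdot\hat H+\int J\cdot\hat J\,d\nu\Big\}\,ds .
\end{equation}
We check that this is \eqref{eq:kato}. Write $a=u(s,x)$, $b=v(s,y)$, $r=a-b$, $\eta=\eta(a;z)$ and $\sigma=\sigma(b;z)$. First, $X\cdot Y=\iint\gamma(r)\varphi\,dx\,dy$. Next, the coefficient of $\nabla_x\varphi$ in $Y\cdot H$ is
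\[
\sum_ig_i(b)\,\zeta^{f_i}(a)=\int_0^a\gamma'(k-b)F'(k)\,dk=F^\gamma(a,b)-F^\gamma(0,b).
\]
The last term does not depend on $x$, so it contributes nothing. In the same way $X\cdot\hat H$ produces $G^\gamma(b,a)\cdot\nabla_y\varphi$. Finally, the three terms in braces in \eqref{eq:mean} contribute, as coefficient of $\varphi\,\nu(dz)$,
\[
\T_\gamma(r,\eta)+\T_\gamma(r,-\sigma)+\big[\gamma(r+\eta-\sigma)-\gamma(r+\eta)-\gamma(r-\sigma)+\gamma(r)\big]=\T_\gamma(r,\eta-\sigma).
\]
Its $\nu$-integral is $I^\gamma(a,b)$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

Fix a standard mollifier $\varrho$, supported in the unit ball and positive at $0$, and let $\varrho_\delta=\delta^{-d}\varrho(\cdot/\delta)$. Our constants will involve the finite quantities
\[
M_p=\esssup_{t<T}E\big[\|u(t)\|_p^p+\|v(t)\|_p^p\big].
\]
The only purpose of the first lemma is to bound them by the data, without any $BV$ norm.

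\begin{lem}[moments]\label{lem:moments}
For even $p\ge2$ and a.e.\ $t$, we have $E\|u(t)\|_p^p\le e^{C_pc_\nu t}E\|u_0\|_p^p$, where $C_p$ depends only on $p$. The same holds for $v$.
\end{lem}

\begin{proof}
For $S(k)=k$, both $S$ and $-S$ are convex, so $X^S=U^S$ a.e. Take $\rho=\varrho_n$ in this identity and let $n\to\infty$. The norms $\|\varrho_n\|_2$, $\|\nabla\varrho_n\|_2$ and $\|\nabla\varrho_n\|_\infty$ tend to zero, while $|\zeta^S(k)|\le C(|k|+k^2)$ and $|J^S-\eta(0;z)|\le m(z)\|u\|_2\|\varrho_n\|_2$. The limit in $L^1(\Omega)$ is therefore $0=\int_0^t\!\int\eta(0;z)\,d\tilde N$. By \ref{S2}, $\eta(0;z)=0$ for $\nu$-a.e.\ $z$, and so $|\eta(k;z)|\le|k|\,m(z)$.

For $S(k)=k^p$ it follows that $\T_S(k,\eta(k;z))\le C_pk^pm(z)^2$. Take expectations in $X^S\le U^S$ with $\rho=\varrho(\cdot/n)/\varrho(0)$, and let $n\to\infty$. The flux term disappears because $|\zeta^S(k)|\le C(|k|^p+|k|^{p+1})$, and Gronwall's lemma gives the claim.
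\end{proof}

We now insert a $\Lambda$-weight $\phi$ into the Kato inequality. Put $Q(a,b)=G^\beta(b,a)-F^\beta(a,b)$ and
\begin{align*}
\varphi_\delta(x,y)&=\int\varrho_\delta(x-w)\varrho_\delta(y-w)\phi(w)\,dw,\\
W_\delta(t)&=E\iint|u(t,x)-v(t,y)|\,\varphi_\delta\,dx\,dy,\\
\mathcal Q_{\xi,\delta}(t)&=\int_0^t\Big|E\iint Q\big(u(s,x),v(s,y)\big)\cdot\nabla_y\varphi_\delta\,dx\,dy\Big|\,ds .
\end{align*}
Since $\phi\in L^2$ and translations are continuous in $L^2(\Omega\times\R^d)$,
\begin{equation}\label{eq:Wlimit}
W_\delta(t)\longrightarrow E\int|u(t)-v(t)|\,\phi\,dx\qquad\text{as }\delta\to0 .
\end{equation}
To allow for unbounded $F'$, we measure the speeds above a level $L\ge0$ by
\[
\vartheta_L(a)=\Big|\int_0^a\big(|F'(k)|-L\big)^+dk\Big|,\qquad
\Theta_L=\esssup_{t<T}E\int\big(\vartheta_L(u(t))+\vartheta_L(v(t))\big)\,dx .
\]
Clearly $\Theta_L=0$ if $L\ge\|F'\|_\infty$. In general $|F'(k)|\le L_0(1+|k|)$ for some $L_0$. For $K\ge1$ and $p\ge2$ we then have $(|F'(k)|-2L_0K)^+\le L_0(|k|-K)^+\le L_0K^{2-p}|k|^{p-1}$, whence
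\begin{equation}\label{eq:tail}
\Theta_{2L_0K}\le L_0M_pK^{2-p}.
\end{equation}

\begin{lem}\label{lem:weighted}
Let $\xi,\delta>0$ and $L\ge0$. For a.e.\ $t\in(0,T)$, with $C=C(T,\lambda^*,c_\nu,M_2)$,
\begin{equation}\label{eq:weighted}
e^{-\Lambda Lt}W_\delta(t)\le W_\delta(0)+\mathcal Q_{\xi,\delta}(t)+t\Lambda\Theta_L\|\phi\|_\infty+C\Big(\xi+\frac{t\D}\xi\Big)\big(\|\phi\|_1+\|\phi\|_\infty\big).
\end{equation}
\end{lem}

\begin{proof}
Take $\rho=\varrho_\delta(\cdot-w)$ in Theorem~\ref{thm:kato} and integrate against $\phi(w)\,dw$. By Fubini's theorem, \eqref{eq:kato} holds with $\varphi=\varphi_\delta$ for a.e.\ $t$. The function $\varphi_\delta$ has total mass $\|\phi\|_1$, and both of its marginals are bounded by $\|\phi\|_\infty$. Integration by parts in $w$ shows that $|(\nabla_x+\nabla_y)\varphi_\delta|\le\Lambda\varphi_\delta$.

The two flux terms in \eqref{eq:kato} add up to
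\[
F^\beta(u,v)\cdot(\nabla_x+\nabla_y)\varphi_\delta+Q(u,v)\cdot\nabla_y\varphi_\delta .
\]
Since $|F^\beta(a,b)|\le L|a-b|+\vartheta_L(a)+\vartheta_L(b)$, they contribute at most
\[
\Lambda L\int_0^tW_\delta(s)\,ds+t\Lambda\Theta_L\|\phi\|_\infty+\mathcal Q_{\xi,\delta}(t).
\]

For the noise term, let $r=a-b$, $j=\eta(a;z)-\sigma(b;z)$ and $j_0=\eta(a;z)-\sigma(a;z)$. For $\theta\in[0,1]$, assumption \ref{A3} gives
\[
|j|\le|j_0|+\lambda^*m|r|\le|j_0|+m|r+\theta j|+\lambda^*|j| .
\]
Thus $j^2\le2(1-\lambda^*)^{-2}\big(j_0^2+m^2(r+\theta j)^2\big)$. Insert this into Taylor's formula $\T_\beta(r,j)=\int_0^1(1-\theta)j^2\beta''(r+\theta j)\,d\theta$ and use \eqref{eq:beta}. The result is
\begin{equation}\label{eq:noise}
I^\beta(a,b)\le\frac1{(1-\lambda^*)^2}\Big(\frac{\D\,(1+a^2)}\xi+c_\nu\xi\Big).
\end{equation}
The noise term therefore contributes at most
\[
\frac t{(1-\lambda^*)^2}\Big(\frac\D\xi\big(\|\phi\|_1+M_2\|\phi\|_\infty\big)+c_\nu\xi\|\phi\|_1\Big).
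\]
Replacing $\beta$ by $|\cdot|$ in the first line of \eqref{eq:kato} costs at most $\xi\|\phi\|_1$. All the error terms are nondecreasing in $t$, so Gronwall's lemma gives \eqref{eq:weighted}.
\end{proof}

\begin{thm}[spatial bounded variation]\label{thm:bv}
For every $h\in\R^d$ and a.e.\ $t\in(0,T)$,
\[
E\|v(t,\cdot+h)-v(t,\cdot)\|_1\le|h|\,E|v_0|_{BV}.
\]
\end{thm}

\begin{proof}
The translate $v(t,x+h)$ is an entropy solution with the same coefficients as $v$. Apply Lemma~\ref{lem:weighted} with this translate in the role of $u$, so that $F=G$ and $\D=0$. Take $\phi=e^{-\Lambda|x|}$ and $L=2L_0$. Then $\Theta_L<\infty$ by \eqref{eq:tail}.

As $\xi\to0$, both $G^\beta(a,b)$ and $G^\beta(b,a)$ tend to $\operatorname{sign}(a-b)(G(a)-G(b))$, and they are bounded by $C(1+a^2+b^2)$. Hence $\mathcal Q_{\xi,\delta}(t)\to0$ for fixed $\delta$, by dominated convergence. Letting $\xi\to0$, then $\delta\to0$, and then $\Lambda\to0$ in \eqref{eq:weighted}, we obtain
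\[
E\|v(t,\cdot+h)-v(t,\cdot)\|_1\le E\|v_0(\cdot+h)-v_0\|_1\le|h|\,E|v_0|_{BV}.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We have to bound $\mathcal Q_{\xi,\delta}$ uniformly in $\delta$. Differentiating the definition of $Q$ gives
\begin{equation}\label{eq:dQ}
|\partial_bQ(a,b)|=\Big|\int_b^a\beta''(k-b)\big(F'(k)-G'(b)\big)\,dk\Big|\le\|F'-G'\|_\infty+\xi\|F''\|_\infty=:\kappa .
\end{equation}
Since $\int\nabla\varrho_\delta=0$, at each time the double integral in $\mathcal Q_{\xi,\delta}$ equals
\[
\iiint\big[Q(u(x),v(y))-Q(u(x),v(w))\big]\cdot\nabla\varrho_\delta(y-w)\,\varrho_\delta(x-w)\,\phi(w)\,dx\,dy\,dw .
\]
The difference in square brackets has modulus at most $\kappa|v(y)-v(w)|$. Setting $y=w+h$ and using Theorem~\ref{thm:bv}, we get
\[
\mathcal Q_{\xi,\delta}(t)\le\kappa\,t\,\|\phi\|_\infty\,E|v_0|_{BV}\int|h|\,|\nabla\varrho_\delta(h)|\,dh .
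\]
The last integral does not depend on $\delta$.

Insert this bound into \eqref{eq:weighted} and let $\delta\to0$, using \eqref{eq:Wlimit}. For a.e.\ $t$ the resulting inequality holds for all rational $\xi>0$, hence for all $\xi>0$. Choose $\xi=\sqrt{t\D}$, or let $\xi\to0$ if $\D=0$. This yields
\begin{align}
e^{-\Lambda Lt}E\int|u(t)-v(t)|\,\phi\,dx\le{}&E\int|u_0-v_0|\,\phi\,dx+Ct\,E|v_0|_{BV}\|F'-G'\|_\infty\|\phi\|_\infty\notag\\
&+C\sqrt{t\D}\Big(\big(1+E|v_0|_{BV}\big)\|\phi\|_\infty+\|\phi\|_1\Big)+t\Lambda\Theta_L\|\phi\|_\infty,\label{eq:final}
\end{align}
where $C=C(d,T,\lambda^*,c_\nu,\|F''\|_\infty,M_2)$.

If $F'$ is bounded, take $L=\|F'\|_\infty$. Then $\Theta_L=0$, and \eqref{eq:final} gives \eqref{eq:mainA}. The weight $\phi=e^{-(|x|-R)^+}$ then gives \eqref{eq:mainB}.

If $F'$ is unbounded, let $L_0=|F'(0)|+\|F''\|_\infty$, let $K\ge1$ and let $p\ge2$ be even. Take
\[
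\phi=e^{-(|x|-R)^+/K},\qquad\Lambda=1/K,\qquad L=2L_0K .
\]
Then $\Lambda L=2L_0$, $\|\phi\|_\infty=1$ and $\|\phi\|_1\le C(d,R)K^d$. By \eqref{eq:tail}, the last term of \eqref{eq:final} is at most $L_0M_p\,tK^{1-p}$. If $\D=0$, we get \eqref{eq:mainB} by letting $K\to\infty$. Otherwise choose $K=\max\{1,\D^{-1/(2p-2)}\}$. Then $tK^{1-p}\le\sqrt T\sqrt{t\D}$, and \eqref{eq:mainB} follows with a constant proportional to $K^d$. Note that $K^d\le1+\D^{-\eps}$ as soon as $2p-2\ge d/\eps$.

In all cases, Lemma~\ref{lem:moments} shows that the constants depend only on the quantities listed in Remark~\ref{rem:const}. In particular they are independent of $|u_0|_{BV}$ and $|v_0|_{BV}$. \qed

\begin{rem}[bounded speed is needed in (a)]\label{rem:example}
Let $d=1$, $T=9$, $F(k)=G(k)=k^2/2$, $\eta=\sigma=0$, $v=0$ and $\phi=e^{-|x|}$. Given events $\Omega_n\in\mathcal F_0$ with $P(\Omega_n)=e^{-n}$, consider the triangular waves
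\[
u_n(t,x)=\mathbf 1_{\Omega_n}\,\frac{x+2n}{1+t}\,\mathbf 1_{\{0<x+2n<n\sqrt{1+t}\}} .
\]
They are entropy solutions of Burgers' equation, and each expectation in \ref{A1} is bounded uniformly in $n$. On $\Omega_n$ we have $\int u_n(0,x)\phi\,dx\le n^2e^{-n}$, while $u_n(t,x)\ge n/5$ for $8<t<9$ and $0<x<1$. Thus \eqref{eq:mainA} would force $C_T\ge e^{n-1}/(5n)$. For this flux, no constant determined by $T$, $\phi$, the coefficients and the bounds in \ref{A1} makes \eqref{eq:mainA} true.
\end{rem}

\end{document}
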